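# Weighted matrix denoising from one symmetry lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leeb found the limits of weighted inner products of singular vectors in the Gaussian spiked model, and from them the optimal spectral denoiser for weighted Frobenius loss. His proof relies on the classical limits of the singular values and singular vectors (the BBP transition). We give a short proof of his theorem and of that classical input. Rotational symmetry gives two linear relations between the left and right overlaps. Their determinant vanishes exactly at the BBP location. The proof uses no resolvents, no limiting spectral law and no complex analysis. It treats all ranks, and spikes above, at and below the threshold, together.

## 1. The theorem

Let $n\to\infty$ and $p=p_n\to\infty$ with $p/n\to\gamma\in[0,\infty)$. Fix $t_1>\dots>t_r>0$, put $T=\operatorname{diag}(t_k)$, and let
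$$Y=X+G,\qquad X=UTV^\top=\sum_{k=1}^r t_ku_kv_k^\top .$$
Here $U\in\mathbb R^{p\times r}$ and $V\in\mathbb R^{n\times r}$ have orthonormal columns, and $G$ has independent $N(0,1/n)$ entries.

The singular values $\lambda_1>\lambda_2>\cdots$ of $Y$ are almost surely distinct and positive. The first $r$ singular vectors $\hat u_j,\hat v_j$ are the columns of $\hat U,\hat V$. The sign of each pair is chosen so that $\langle\hat u_j,u_j\rangle\ge0$.

The weight matrices $\Omega$ and $\Pi$ have $p$ and $n$ columns and uniformly bounded operator norms. We assume
$$\tfrac1p\operatorname{tr}\Omega^\top\Omega\to\mu,\qquad \tfrac1n\operatorname{tr}\Pi^\top\Pi\to\nu,\qquad U^\top\Omega^\top\Omega U\to E,\qquad V^\top\Pi^\top\Pi V\to\tilde E .$$
We take $U,V,\Omega,\Pi$ deterministic. If they are random and independent of $G$, condition on them. All limits of random quantities below are almost sure.

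Define
$$\theta(x)=\sqrt{(1+x^2)(1+\gamma/x^2)},\qquad \Theta(t)=\min_{x\ge t}\theta(x)=\theta\big(\max(t,\gamma^{1/4})\big).$$
Since $\theta(x)^2=1+\gamma+x^2+\gamma/x^2$, the function $\Theta$ is differentiable on all of $(0,\infty)$, and
$$t\,\Theta(t)\Theta'(t)=(t^2-\gamma/t^2)_+ .\tag{1}$$
Let $C=\operatorname{diag}(c_k)$ and $\tilde C=\operatorname{diag}(\tilde c_k)$, where $c_k,\tilde c_k\ge0$ and
$$c_k^2=\frac{(t_k^2-\gamma/t_k^2)_+}{t_k^2+\gamma},\qquad \tilde c_k^2=\frac{(t_k^2-\gamma/t_k^2)_+}{t_k^2+1}.$$

**Theorem.**

**(a)** *For $j\le r$, $\lambda_j\to\Theta(t_j)$. Moreover $\hat U^\top U\to C$ and $\hat V^\top V\to\tilde C$.*

**(b)** *The weighted inner products converge:*
$$\hat U^\top\Omega^\top\Omega U\to K:=CE,\qquad \hat U^\top\Omega^\top\Omega\hat U\to D:=CEC+\mu(I-C^2),$$
$$\hat V^\top\Pi^\top\Pi V\to\tilde K:=\tilde C\tilde E,\qquad \hat V^\top\Pi^\top\Pi\hat V\to\tilde D:=\tilde C\tilde E\tilde C+\nu(I-\tilde C^2).$$

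**(c)** *The loss $\mathcal L(B)=\lim\|\Omega(\hat UB\hat V^\top-X)\Pi^\top\|_F^2$ exists for every $B\in\mathbb R^{r\times r}$. It is minimized by*
$$B_*=D^+KT\tilde K^\top\tilde D^+,\qquad\text{and}\qquad \mathcal L(B_*)=\langle ET\tilde E-K^\top B_*\tilde K,\;T\rangle_F .$$

Parts (b) and (c) are the main results of Leeb [1, Theorems 3.2 and 4.1]. Entrywise, (b) says that
$$K_{jk}=c_je_{jk},\qquad D_{jk}=c_jc_ke_{jk}+\delta_{jk}(1-c_k^2)\mu .$$
This covers every case listed in [1]. It also gives the one case omitted there, namely $D_{kk}=\mu$ when $t_k\le\gamma^{1/4}$. Part (a) is [1, Proposition 3.1], which is quoted there without proof.

## 2. Earlier proofs, and what is new

**The known proof.** Leeb deduces (b) from (a) by splitting each $\hat u_j$ into a signal part and a uniformly distributed residual, following Paul [2]. He uses concentration of quadratic forms for each residual, and a lemma of Leeb and Romanov [3, Lemma A.2] for pairs of dependent residuals.

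Most of the difficulty lies in (a). The transition was found for covariance models by Baik, Ben Arous and Péché [4], and Paul [2] found the eigenvector limits. For the present model the standard proof is that of Benaych-Georges and Nadakuditi [5]. For Gaussian noise it requires:

- the Marchenko–Pastur law and convergence of the spectral edge;
- a $2r\times2r$ determinant equation, with uniform convergence of its resolvent entries;
- a continuity lemma for the zeros of that determinant;
- evaluation and inversion of an integral transform of the limiting law;
- a separate argument for singular vectors at or below the threshold, given in [5] for $r=1$.

Recent extensions keep the determinant equation and analytic zero counting [6, 7]. There are other routes for related Gaussian models. Bloemendal and Virág [8] use bidiagonalization and a limiting operator. Peng [9] bounds the eigenvalues from above by Gaussian comparison, but uses resolvents and the limiting spectral law for the lower bound.

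**What is new.** The contribution is the proof, which needs nothing on the list above.

1. Lemma 2 gives two linear relations between $\langle\hat u_j,u_k\rangle$ and $\langle\hat v_j,v_k\rangle$. Their coefficients are polynomials in $t_k$ and $\lambda_j$, and they hold whether or not $\lambda_j$ is an outlier. The corresponding relations in [5] concern outliers and have spectral integrals as coefficients.
2. Lemma 4 derives the sharp lower bound on $\lambda_j$ from these relations. A singular value below its predicted position cannot move when the signal is strengthened, yet it must eventually become large.
3. The symmetry lemma behind Lemma 2 also gives all of (b) in one computation. Polarization removes the need for a lemma about pairs of residuals.

To my knowledge the arguments in 1 and 2 are new. Item 3 streamlines the invariance argument of [1, 2, 3].

The other ideas are borrowed. Lemma 3 adapts Gordon's bound on the norm of a Gaussian matrix (see [10]), as does [9]. Recovering overlaps by differentiating a convex limit is standard; see for example [11]. The conditioning in Lemma 2 resembles one step of Bolthausen's conditioning technique [12]. Part (c) is the same least-squares calculation as in [1]. Unlike [5], our proof is specific to Gaussian noise, which is the hypothesis of [1].

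**Tools.** We use the following textbook facts.

- **Concentration** [13]. Let $f$ be 1-Lipschitz. If $\xi$ is uniform on the unit sphere of $\mathbb R^m$, then $\mathbb P(|f(\xi)-\mathbb Ef(\xi)|>\varepsilon)\le2e^{-\kappa_0m\varepsilon^2}$ for an absolute constant $\kappa_0>0$. If $\xi$ has independent $N(0,1/n)$ coordinates, the bound is $2e^{-n\varepsilon^2/2}$.
- **Sudakov–Fernique** [14, Theorem 2.2.3]. Let $F,H$ be continuous Gaussian processes on a compact set, with equal means and $\operatorname{Var}(F_x-F_{x'})\le\operatorname{Var}(H_x-H_{x'})$ for all $x,x'$. Then $\mathbb E\max F\le\mathbb E\max H$.
- **Linear algebra.** Singular values satisfy Weyl's inequality $\sigma_{i+j-1}(M+N)\le\sigma_i(M)+\sigma_j(N)$. For orthonormal systems $(x_i)$ and $(y_i)$, Ky Fan's inequality says $\sum_{i\le j}x_i^\top My_i\le\sum_{i\le j}\sigma_i(M)$. A simple positive singular value of $M+sN$, with singular vectors $x,y$, has derivative $x^\top Ny$ in $s$.

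## 3. The symmetry lemma

Let $P$ be an orthogonal projection on $\mathbb R^m$. Call a random vector *$P$-symmetric* if its law is invariant under every orthogonal map that fixes the range of $P$ pointwise.

**Lemma 1.** *Let $P$ have rank $r$, and let $z$ be $P$-symmetric with $|z|\le2$. Let $w$ be a fixed vector, and let $A$ be a fixed symmetric matrix of trace zero. For $m\ge m_0$, each of the inequalities*
$$|\langle z,w\rangle-\langle z,Pw\rangle|\le\varepsilon|w|,\qquad |z^\top Az-z^\top PAPz|\le\varepsilon\|A\|$$
*fails with probability at most $2e^{-\kappa m}$. Here $m_0$ and $\kappa>0$ depend only on $r$ and $\varepsilon>0$.*

*Proof.* Assume $|w|,\|A\|\le1$, and put $x=Pz$ and $\rho=|z-Pz|$. Applying an independent uniform rotation of $\ker P$ shows that $z$ has the law of $x+\rho\xi$, where $\xi$ is uniform on the unit sphere of $\ker P$ and independent of $(x,\rho)$. The two differences become
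$$\rho\langle\xi,w\rangle\qquad\text{and}\qquad 2\rho\langle\xi,Ax\rangle+\rho^2\xi^\top A\xi .$$
Given $(x,\rho)$, both are 16-Lipschitz in $\xi$. Since $\mathbb E\xi\xi^\top=(I-P)/(m-r)$, their means are $0$ and $-\rho^2\operatorname{tr}(PA)/(m-r)$. The latter is at most $4r/(m-r)$ in absolute value. Apply concentration on the sphere. ∎

When applying Lemma 1, we give the pairs $(\hat u_j,\hat v_j)$ independent fair signs, so that they inherit the symmetries of $Y$. The conclusions we draw, (2) and (4) below, do not depend on the signs.

## 4. Proof of (b) and (c), given (a)

**Part (b).** Put
$$Z=[\hat U,\;U],\qquad P=UU^\top,\qquad \mu_p=\tfrac1p\operatorname{tr}\Omega^\top\Omega,\qquad A=\Omega^\top\Omega-\mu_pI .$$
If $O$ is orthogonal and $OU=U$, then $OY$ has the law of $Y$, so $OZ$ has the law of $Z$. Hence the sum and the difference of any two columns of $Z$ are $P$-symmetric. For $\gamma>0$, Lemma 1, Borel–Cantelli and polarization give
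$$Z^\top AZ-Z^\top PAPZ\to0 .\tag{2}$$
For $\gamma=0$ we have $C=I$, so $\|Z-PZ\|\to0$ by (a), and (2) is immediate.

Now $Z^\top PAPZ=(Z^\top U)(U^\top AU)(U^\top Z)$. Adding back $\mu_pZ^\top Z$ and using (a), we get
$$Z^\top\Omega^\top\Omega Z\to\begin{pmatrix}C\\ I\end{pmatrix}(E-\mu I)\begin{pmatrix}C&I\end{pmatrix}+\mu\begin{pmatrix}I&C\\ C&I\end{pmatrix}=\begin{pmatrix}D&K\\ K^\top&E\end{pmatrix}.\tag{3}$$
The same argument applies to the right singular vectors. There the dimension is $n$, so Borel–Cantelli applies for every $\gamma$. ∎

**Part (c).** Expanding the square and using (b) gives
$$\mathcal L(B)=\langle DB\tilde D,B\rangle_F-2\langle KT\tilde K^\top,B\rangle_F+\langle ET\tilde E,T\rangle_F .$$
This is a convex quadratic, so its minimizers are the solutions of $DB\tilde D=KT\tilde K^\top$. The matrix in (3) is positive semidefinite. Hence $\ker D\subseteq\ker K^\top$, that is, $DD^+K=K$. Likewise $\tilde D\tilde D^+\tilde K=\tilde K$. So $B_*$ is a solution, and
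$$\mathcal L(B_*)=\langle ET\tilde E,T\rangle_F-\langle KT\tilde K^\top,B_*\rangle_F=\langle ET\tilde E-K^\top B_*\tilde K,\;T\rangle_F .\qquad∎$$

## 5. Proof of (a)

For $j,k\le r$, write $a_{jk}=\langle\hat u_j,u_k\rangle$ and $b_{jk}=\langle\hat v_j,v_k\rangle$.

### Two linear relations

Section 4 used rotations that fix the signal vectors. We now use rotations that fix the noisy vectors $Y^\top u_1,\dots,Y^\top u_r$.

**Lemma 2.** *For all $j,k\le r$,*
$$(t_k^2+1)\,b_{jk}-t_k\lambda_j\,a_{jk}\to0,\qquad (t_k^2+\gamma)\,a_{jk}-t_k\lambda_j\,b_{jk}\to0 .\tag{4}$$

*Proof.* Let $y_l=Y^\top u_l=t_lv_l+G^\top u_l$ for $l\le r$. Let $P$ project onto their span, which almost surely has dimension $r$. Put
$$w=(t_k^2+1)v_k-t_ky_k .$$
Since $\langle\hat v_j,y_k\rangle=\lambda_ja_{jk}$, the first claim is that $\langle\hat v_j,w\rangle\to0$.

The vectors $G^\top u_l$ are independent $N(0,I_n/n)$. By concentration they are asymptotically orthonormal, and asymptotically orthogonal to $v_1,\dots,v_r$. Thus
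$$\langle y_i,y_l\rangle\to(t_l^2+1)\delta_{il},\qquad \langle v_k,y_l\rangle\to t_k\delta_{kl}.$$
It follows that $|w|$ is bounded and $\langle w,y_l\rangle\to0$ for every $l$. The Gram matrix of the $y_l$ has an invertible limit, so $|Pw|\to0$.

Condition on $y_1,\dots,y_r$, which fixes $P$ and $w$. In the decomposition
$$Y=\sum_{l}u_ly_l^\top+(I-UU^\top)G,$$
the last term is independent of the $y_l$, and its law is invariant under orthogonal maps acting on the right. So $YO$ has the same conditional law as $Y$ whenever $O$ is orthogonal and fixes every $y_l$. Therefore $\hat v_j$ is conditionally $P$-symmetric.

The bound in Lemma 1 is uniform in $P$ and $w$, so it also holds unconditionally. Borel–Cantelli gives $\langle\hat v_j,w\rangle=\langle\hat v_j,Pw\rangle+o(1)\to0$.

For the second claim, exchange left and right. Take $y_l=Yv_l$ and $w=(t_k^2+\gamma)u_k-t_ky_k$. If $\gamma>0$, the only change is that $|Gv_l|^2\to\gamma$ instead of $1$. If $\gamma=0$, then $|w|=t_k|Gv_k|\to0$ and the claim is immediate. ∎

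Up to sign, the determinant of the system (4) is $t_k^2\big(\lambda_j^2-\theta(t_k)^2\big)$. This is the source of the function $\theta$.

### The singular values

**Lemma 3.** *For $j\le r$, $\limsup\lambda_j\le\Theta(t_j)$.*

*Proof.* Put $\tau=\max(t_j,\gamma^{1/4})$ and $X'=\sum_{k\ge j}t_ku_kv_k^\top$. By Weyl's inequality, $\lambda_j\le\|X'+G\|$.

Let $g\in\mathbb R^p$ and $h\in\mathbb R^n$ be independent, with independent $N(0,1/n)$ entries. For unit vectors $x,y$, compare
$$F_{x,y}=x^\top X'y+x^\top Gy,\qquad H_{x,y}=x^\top X'y+\langle g,x\rangle+\langle h,y\rangle .$$
The means agree, and
$$\operatorname{Var}(H_{x,y}-H_{x',y'})-\operatorname{Var}(F_{x,y}-F_{x',y'})=\tfrac2n(1-\langle x,x'\rangle)(1-\langle y,y'\rangle)\ge0 .$$
Put $\alpha=|U^\top x|$ and $\beta=|V^\top y|$. By Cauchy–Schwarz,
$$\begin{aligned}H_{x,y}-|U^\top g|-|V^\top h|&\le\tau\alpha\beta+|h|\sqrt{1-\beta^2}+|g|\sqrt{1-\alpha^2}\\&\le\sqrt{\tau^2\alpha^2+|h|^2}+\frac{|g|}{\tau}\sqrt{\tau^2-\tau^2\alpha^2}\\&\le\sqrt{\tau^2+|h|^2}\,\sqrt{1+|g|^2/\tau^2}.\end{aligned}$$
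Sudakov–Fernique therefore gives
$$\mathbb E\|X'+G\|\le\sqrt{(\tau^2+1)\Big(1+\frac{p}{n\tau^2}\Big)}+2\sqrt{\frac rn}\ \longrightarrow\ \theta(\tau)=\Theta(t_j).$$
The norm is a 1-Lipschitz function of the entries of $G$. Concentration and Borel–Cantelli finish the proof. ∎

In particular $\lambda_j$ is bounded. Write (4) as
$$(t_k^2+1)b_{jk}=t_k\lambda_ja_{jk}+o(1),\qquad (t_k^2+\gamma)a_{jk}=t_k\lambda_jb_{jk}+o(1),$$
and multiply the two equations. This gives
$$\big(\lambda_j^2-\theta(t_k)^2\big)\,a_{jk}b_{jk}\to0 .\tag{5}$$

**Lemma 4.** *For $j\le r$, $\liminf\lambda_j\ge\Theta(t_j)$.*

*Proof.* Fix $0<L<\Theta(t_j)$ and $S>L+\Theta(t_1)$. For $0\le s\le S$, strengthen the first $j$ spikes:
$$Y(s)=Y+s\sum_{k\le j}u_kv_k^\top .$$
Each $Y(s)$ is again an instance of our model. Its singular value $\lambda_j(s)$ is Lipschitz in $s$. By Fubini, almost surely it is simple and positive for almost every $s$, with derivative $\sum_{k\le j}a_{jk}(s)b_{jk}(s)$. Hence
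$$\min(\lambda_j(S),L)-\min(\lambda_j(0),L)=\int_0^S\mathbf 1_{\{\lambda_j(s)<L\}}\sum_{k\le j}a_{jk}(s)b_{jk}(s)\,ds .\tag{6}$$

For $k\le j$ we have $t_k+s\ge t_j$, so $\theta(t_k+s)\ge\Theta(t_j)>L$. By (5) applied to $Y(s)$, the integrand tends to zero almost surely for each fixed $s$. By Fubini, almost surely it tends to zero for almost every $s$. It is bounded by $j$ in absolute value, so the integral tends to zero.

By Weyl's inequality and Lemma 3, $\lambda_j(S)\ge S-\|Y\|>L$ for all large $n$. So (6) gives $\min(\lambda_j(0),L)\to L$. Let $L$ increase to $\Theta(t_j)$ along a sequence. ∎

Thus $\lambda_j\to\Theta(t_j)$ for every choice of $t_1>\dots>t_r>0$.

### The singular vectors

Fix $j,k\le r$. For real $\eta$, Ky Fan's inequality with the singular vectors of $Y$ as test vectors gives
$$\eta\sum_{i\le j}a_{ik}b_{ik}\le\sum_{i\le j}\big[\sigma_i(Y+\eta u_kv_k^\top)-\sigma_i(Y)\big].$$
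For small $|\eta|$, the perturbed strengths remain positive and in the same order. The right side then tends to
$$\mathbf 1_{\{k\le j\}}\big[\Theta(t_k+\eta)-\Theta(t_k)\big].$$
Divide by $\eta$, and let $\eta\to0$ through positive and through negative rationals. We obtain $\sum_{i\le j}a_{ik}b_{ik}\to\mathbf 1_{\{k\le j\}}\Theta'(t_k)$. Subtracting the statement for $j-1$ gives
$$a_{jk}b_{jk}\to\delta_{jk}\Theta'(t_k).\tag{7}$$

Multiply the second relation in (4) by $a_{jk}$ and the first by $b_{jk}$. By (7) and (1),
$$a_{jk}^2=\frac{t_k\lambda_j\,a_{jk}b_{jk}}{t_k^2+\gamma}+o(1)\to\delta_{jk}c_k^2,\qquad b_{jk}^2=\frac{t_k\lambda_j\,a_{jk}b_{jk}}{t_k^2+1}+o(1)\to\delta_{jk}\tilde c_k^2 .$$
We chose $a_{kk}\ge0$, so $a_{kk}\to c_k$. If $\tilde c_k>0$, then $\Theta'(t_k)>0$, and (7) shows that $b_{kk}$ is eventually positive. So $b_{kk}\to\tilde c_k$ in all cases. This proves (a) and completes the proof of the Theorem. ∎

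## 6. A consequence: localized denoising

Leeb's comparison of localized denoising with singular value shrinkage [1, Theorems 5.1 and 5.2] also follows quickly.

Let $(\Omega_i)$ and $(\Pi_l)$ be families of mutually orthogonal projections, of fixed finite sizes, that sum to $I_p$ and $I_n$. Assume that each satisfies the hypotheses of Section 1. Subscripts $i,l$ mark the corresponding limits, and $B_{il}$ is the minimizer in (c) for the weights $\Omega_i,\Pi_l$. Put $B_0=CT\tilde C$ and
$$\hat X^{\rm shr}=\hat UB_0\hat V^\top,\qquad \hat X^{\rm loc}=\sum_{i,l}\Omega_i\hat UB_{il}\hat V^\top\Pi_l .$$

**Corollary.** *The limit $\Delta$ of $\|\hat X^{\rm shr}-X\|_F^2-\|\hat X^{\rm loc}-X\|_F^2$ is nonnegative. It is positive if, for some $k$ with $t_k>\gamma^{1/4}>0$, either $(E_i)_{kk}\ne\mu_i$ for some $i$ or $(\tilde E_l)_{kk}\ne\nu_l$ for some $l$.*

*Proof.* The squared Frobenius norm splits over the blocks, so
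$$\Delta=\sum_{i,l}\big[\mathcal L_{il}(B_0)-\mathcal L_{il}(B_{il})\big]\ge0 .$$
If $\Delta=0$, then $B_0$ minimizes every $\mathcal L_{il}$, so $D_iB_0\tilde D_l=K_iT\tilde K_l^\top$. Sum over $l$, using $\sum_l\tilde D_l=I$ and $\sum_l\tilde K_l=\tilde C$. This gives $D_iCT\tilde C=CE_iT\tilde C$, whose $(k,k)$ entry reads
$$t_kc_k\tilde c_k\,(1-c_k^2)\big(\mu_i-(E_i)_{kk}\big)=0 .$$
When $t_k>\gamma^{1/4}>0$, both $c_k$ and $\tilde c_k$ lie in $(0,1)$. Hence $(E_i)_{kk}=\mu_i$. Summing over $i$ instead gives $(\tilde E_l)_{kk}=\nu_l$. ∎

The weighted orthogonality assumed in [1, Theorem 5.2] is not needed. A threshold condition is implicit in the proof there, and it is necessary: if every $t_k\le\gamma^{1/4}$, both estimators are zero.
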